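\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Optimal subsurface distance bounds for Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Heegaard surface of genus $g$ contains every subsurface in which another splitting of the same manifold has distance at least $2g$, apart from four small types for which $2g+1$ suffices. The bound $2g$ is optimal for every $g\ge2$. For separating annuli, $g+14$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorn \cite{Ha} and Scharlemann and Tomova \cite{ST} bounded the Hempel distance of a Heegaard surface $\Sigma$ by twice the genus of any incompressible surface, or of any Heegaard surface that is not a stabilization of $\Sigma$. Johnson, Minsky and Moriah \cite{JMM} gave a relative version. Call a subsurface $F\subset\Sigma$ \emph{exceptional} if it is an annulus, a 4-holed sphere, or a torus with one or two holes. Their theorem says that a Heegaard surface $\Lambda$ contains $F$, up to isotopy, if the subsurface distance $d_F(\Sigma)$ exceeds $2g(\Lambda)$, or exceeds $2g(\Lambda)+2$ when $F$ is exceptional.

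We lower this threshold for every $F$, and we halve its leading term for separating annuli.

\begin{theorem}\label{main}
Let $\Sigma$ and $\Lambda$ be Heegaard surfaces of genus at least $2$ in a closed orientable $3$-manifold $M$, and put $g=g(\Lambda)$. Let $F\subset\Sigma$ be a proper connected essential subsurface, other than a $3$-holed sphere. Then $\Lambda$ can be isotoped to contain $F$ in each of the following cases:
\begin{enumerate}
\item $d_F(\Sigma)>2g$;
\item $d_F(\Sigma)=2g$ and $F$ is not exceptional;
\item $F$ is an annulus that separates $\Sigma$, and $d_F(\Sigma)>g+13$.
\end{enumerate}
\end{theorem}

The number $2g$ cannot be lowered.

\begin{theorem}\label{sharp}
For all $g\ge2$ and $k\ge g+2$ there is a closed orientable $3$-manifold with Heegaard surfaces $\Lambda$ of genus $g$ and $\Sigma$ of genus $k$, such that $d_F(\Sigma)=2g-1$ for the complement $F$ of a nonseparating annulus in $\Sigma$. This $F$ has genus greater than $g$, so it does not embed in $\Lambda$.
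\end{theorem}

Thus $2g$ is the best threshold that is valid for all non-exceptional subsurfaces. We do not decide whether (2) extends to the exceptional ones, or whether the coefficient of $g$ in (3) is optimal.

The closest earlier examples are those of Johnson \cite{J2}. They show that Hartshorn's bound is sharp, and that the Scharlemann--Tomova bound is sharp up to a term depending on $g(\Sigma)$. Part (3) has an analogue for open books. There Ito and Kawamuro \cite{IK} bound fractional Dehn twist coefficients using incompressible surfaces, with better estimates when the binding is connected.

As in \cite{JMM} and \cite{J1}, we compare two sweepouts by the method of Rubinstein and Scharlemann \cite{RS}, and we follow the curves in which $\Lambda$ meets the levels of $\Sigma$. One point needs care. A saddle next to an inessential curve can create or destroy two parallel essential curves, at no cost in Euler characteristic. The count in \cite[Lemma 6.3]{JMM} treats such a saddle as changing nothing. We do not use that lemma. Instead we join the curves into \emph{strings} and count each string modulo $2$.

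This gives (1). If $d_F(\Sigma)=2g$, the position of $\Lambda$ is so rigid that a compressing disk on either side pushes a copy of $F$ off $\Lambda$, and (2) follows. For (3) we show that, with boundedly many exceptions, a saddle contributes only half a twist about a separating curve.

\subsection*{Outline}
Section \ref{prelim} fixes conventions, Section \ref{strings} introduces strings, and Section \ref{pairs} describes pairs of sweepouts. Sections \ref{bound}, \ref{equality} and \ref{annuli} contain the three distance bounds. Section \ref{examples} constructs the examples, and Section \ref{proofs} deduces the two theorems.

\section{Subsurface distance and containment}\label{prelim}

Write $M=H^-\cup_\Sigma H^+=V^-\cup_\Lambda V^+$. A \emph{meridian} is an essential curve in $\Sigma$ that bounds a disk in $H^-$ or $H^+$. Curves in $\Sigma$ are called disjoint if they can be isotoped apart. A multicurve \emph{cuts} $F$ if it cannot be isotoped off $F$, and otherwise it \emph{misses} $F$.

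Let $\AC(F)$ be the arc and curve complex of $F$. If $x$ cuts $F$, let $\pi_F(x)$ be the set of vertices given by $x\cap F$ in minimal position. For an annulus we use lifts to the compactified annular cover \cite{MM}. Put
\[
d_F(x,y)=\diam\bigl(\pi_F(x)\cup\pi_F(y)\bigr),\qquad
d_F(\Sigma)=\min d_F(\beta,\beta'),
\]
where $\beta$ and $\beta'$ range over the meridians of $H^-$ and $H^+$ that cut $F$. The triangle inequality holds, and $d_F(x,y)\le1$ when $x$ and $y$ are disjoint.

In \cite{JMM} one vertex is selected arbitrarily from each $\pi_F(\beta)$. The resulting distance is at most ours, so Theorem \ref{main} holds for every selection. The proof of Theorem \ref{sharp} gives distance $2g-1$ for a suitable selection.

\begin{lemma}\label{cut}
Suppose that $d_F(\Sigma)\ge5$, or that $d_F(\Sigma)\ge4$ and $F$ is not exceptional. Then every meridian cuts $F$, no meridian of $H^-$ is disjoint from a meridian of $H^+$, and $M$ is irreducible.
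\end{lemma}

\begin{proof}
Suppose a meridian of $H^-$ misses $F$. By \cite[Lemma 2.1]{JMM}, for any selection, the projected meridians of $H^-$ come within $2$ of any given vertex, or within $3$ for a 4-holed sphere. Take the vertex in $\pi_F(\beta')$ and select the vertices farthest from it. This gives $d_F(\Sigma)\le3$, or $d_F(\Sigma)\le4$ for a 4-holed sphere. The same applies to $H^+$. The second claim follows from the first, and the third from Haken's lemma.
\end{proof}

A closed surface \emph{carries} $F$ if it can be isotoped to contain $F$. A surface is \emph{derived} from $\Lambda$ if it is obtained by isotopies and by surgeries along disks. It still divides $M$ into two sides, which we continue to call $V^\pm$. The next lemma is the argument of \cite[Proposition 4.1]{JMM}.

\begin{lemma}\label{carry}
Let $S$ be derived from $\Lambda$. If $S$ carries $F$, then so does $\Lambda$. This happens whenever there are disjoint parallel copies $\Sigma'$ and $\Sigma''$ of $\Sigma$ such that $F$ can be isotoped within $\Sigma'$ into $V^+$, and within $\Sigma''$ into $V^-$.
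\end{lemma}

\begin{proof}
Since $\partial F\ne\emptyset$, a copy of $F$ in $S$ can be moved off the disks left by the surgeries. For the second claim, the two copies of $F$ are the ends of a product $F\times I$, and $S$ separates them. Surger $S\cap(F\times I)$ until it is incompressible. Some component still separates the ends, and it is isotopic to a level surface \cite{Wa}.
\end{proof}

\emph{Through Section \ref{annuli} we assume that the conclusions of Lemma \ref{cut} hold, that $d_F(\Sigma)\ge4$, and that $\Lambda$ does not carry $F$.}

Fix a hyperbolic metric on $\Sigma$, and normalize area so that a pair of pants has area $1$. Suppose disjoint curves divide $\Sigma$ into subsurfaces $A$ and $B$. Erase the inessential curves, giving each disk to the side that surrounds it. Then let $[A]$ be the union of the convex cores of the non-annular components of $A$. The sets $[A]$ and $[B]$ cover $\Sigma$ and have disjoint interiors. We write $F\subset[A]$ if the convex core of $F$ lies in $[A]$.

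\section{Strings and gaps}\label{strings}

Removing neighborhoods of spines of $H^\pm$ leaves a product $N=\Sigma\times[-1,1]$, with levels $\Sigma_t$ and projection $f$ to $[-1,1]$. Let $S$ be derived from $\Lambda$. Let $J$ be a closed interval with regular endpoints, over which $f|_S$ is Morse with distinct critical values.

The components of $S\cap\Sigma_t$, for regular $t$, are the \emph{level curves}. We view them in $\Sigma$, and ``essential'' means essential in $\Sigma$ unless we say otherwise. If $F$ is an annulus, no level curve is isotopic to its core, since $S$ would then carry $F$.

Each saddle lies in a pair of pants bounded by three level curves, its \emph{cuffs}. The level curves just before and just after a critical value are disjoint in $\Sigma$ \cite[Lemma 5.2]{JMM}. Call a saddle \emph{active} if all three cuffs are essential. Its pair of pants then injects into $\pi_1(\Sigma)$. An inactive saddle has either no essential cuff or two isotopic ones.

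\begin{definition}
Join the essential level curves over $J$ by continuity, and through inactive saddles. The resulting families of isotopic curves are the \emph{strings}. Each is a circle, or an arc ending at active saddles or at $\partial J$.

For regular $t$ in the interior of $J$, let $\lambda(t)$ contain one curve from each string that crosses $\Sigma_t$ an odd number of times. We call $t$ a \emph{gap} if $\lambda(t)$ misses $F$. The gap is \emph{positive} if $F\subset[\Sigma_t\cap V^+]$, and \emph{negative} if $F\subset[\Sigma_t\cap V^-]$.
\end{definition}

Modulo $2$, the multicurve $\lambda(t)$ is the common boundary of the two cores, so every gap has exactly one sign. Both $\lambda(t)$ and the cores change only at active saddles. A gap for a subinterval of $J$ is a gap for $J$, with the same sign.

\begin{lemma}\label{straight}
Let $t_1<\dots<t_r$ be regular values in the interior of $J$. By surgeries along inessential level curves and isotopies, all over $J$, we can arrange that $S\cap\Sigma_{t_i}=\lambda(t_i)$ for all $i$, without changing the cores at these levels. Between consecutive levels, $S$ is then a union of the active pairs of pants lying there, incompressible annuli, spheres and tori.
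\end{lemma}

\begin{proof}
Add auxiliary levels that separate the critical values from each other and from $\partial J$. Surger along all inessential curves in all these levels. Each string becomes an annulus or a torus.

If a string meets some $\Sigma_{t_i}$ twice, then one of the annuli into which the levels $\Sigma_{t_j}$ cut it has both ends on one level. Such an annulus is parallel into that level \cite{Wa}. The solid torus of parallelism contains no active pair of pants, so it contains only other such annuli and closed components. Push an innermost annulus across the level, together with any closed components inside it. This removes two adjacent parallel curves of one string. Repeat until each string meets each $\Sigma_{t_i}$ at most once.
\end{proof}

Together with Lemma \ref{carry}, this shows:
\begin{equation}\label{signs}
\text{$S$ cannot have both a positive gap and a negative gap.}
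\end{equation}

\begin{lemma}\label{meridian}
Suppose that an essential level curve in $\Sigma_t$ bounds a disk in $\Lambda$, or cobounds an annulus in $\Lambda$ with an inessential level curve. Then some level curve in $\Sigma_t$ is a meridian.
\end{lemma}

\begin{proof}
In the second case, cap the annulus with a disk in a level. In either case we have a disk, possibly singular. An innermost essential curve of $\Sigma_t$ in this disk is null-homotopic on one side of $\Sigma_t$. Now apply Dehn's lemma.
\end{proof}

Thus, over an interval in which no level curve is a meridian, each active saddle gives an essential pair of pants in $\Lambda$. There are at most $2g-2$ disjoint such pairs of pants.

\section{Sweepouts and double saddles}\label{pairs}

Let $h$ be a sweepout with levels $\Lambda_s$ isotopic to $\Lambda$. Choose the neighborhoods of the spines of $H^\pm$ so thin that each regular level curve of $h$ on $\partial N$ bounds a disk in them. The essential level curves at $t=\pm1$ are then meridians of $H^\pm$. For $s$ near $-1$, the $V^-$ side of $\Lambda_s$ meets $\Sigma_0$ in disks, so $0$ is a positive gap. For $s$ near $1$ it is a negative gap. We restrict $s$ to a compact interval between two such values.

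We take $f\times h$ generic \cite{RS,KS}. Apart from finitely many \emph{singular} values of $s$, the function $f|_{\Lambda_s}$ is Morse with distinct critical values, and it varies by isotopy. At a singular value $s_0$ exactly one event occurs, at a single level $t_0$. Either a saddle and an extremum are born or cancel, or a critical point crosses $\partial N$, or two critical points exchange heights.

Choose a small interval $W$ about $t_0$, and then a much smaller $\epsilon$. Outside $W$, the surfaces $\Lambda_{s_0\pm\epsilon}$ have the same level curves. If $t_0=\pm1$, one of them has no critical point over $W$. Otherwise let $L$ and $R$ be the families of essential level curves at the left and right ends of $W$. When counting critical values, we count $W$ as one.

We say there is a \emph{double saddle} if $L$ and $R$ are not disjoint. This requires two saddles on one component $\Gamma$ of $\Sigma_{t_0}\cap\Lambda_{s_0}$; compare \cite[Section 5]{JMM}. A regular neighborhood $Q_0$ of $\Gamma$ in $\Sigma_{t_0}$ is a 4-holed sphere or a 2-holed torus. The four smoothings of $\Gamma$ are as follows. Two of them form $\partial Q_0=\partial_-\cup\partial_+$, where $\partial_\pm$ consists of level curves of $\Lambda_{s_0\pm\epsilon}$ between the two saddles. The other two give the curves of $L$ and $R$ in $Q_0$, which meet in at most four points. These come from surgery on $\partial_-$ along the two disjoint descending arcs of $h|_{Q_0}$, one arc for each. Equally, they come from surgery on $\partial_+$ along the two ascending arcs.

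Since $L$ and $R$ intersect essentially, either $Q_0$ is essential, or it is a 2-holed torus with one inessential boundary curve. Let $Q$ be $Q_0$ with any inessential boundary curve capped off. Let $\gamma_L\subset L$ and $\gamma_R\subset R$ consist of the curves that are non-peripheral in $Q$. We write $F\subset Q$ if $F$ is isotopic into $Q$ and is not a peripheral annulus. In that case $F$ is exceptional, and both $\gamma_L$ and $\gamma_R$ cut $F$.

\begin{lemma}\label{double}
Suppose $F\subset Q$. If $x$ cuts $F$ and is disjoint from $\gamma_L$, then $d_F(x,\gamma_R)\le3$. The same holds with $L$ and $R$ exchanged.
\end{lemma}

\begin{proof}
We first choose disjoint arcs $a$ and $b$ in $Q$. If $Q$ has genus one, take the descending or ascending arcs that start on an essential boundary curve. If $Q$ is a 4-holed sphere, then $\gamma_L$ and $\gamma_R$ are single curves meeting two or four times. In both cases there are disjoint arcs, one in $Q\smallsetminus\gamma_L$ and one in $Q\smallsetminus\gamma_R$, each joining two different boundary curves.

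Let $P$ be the pair of pants in $Q\smallsetminus\gamma_L$ that contains $a$. Every essential simple arc in $P$ with ends on $\partial Q$ can be isotoped off $a$. So $x\cap Q$ is disjoint from $a$, and $b$ is disjoint from $\gamma_R$. The arc $a$ cuts $F$, because $\gamma_L$ lies in a neighborhood of $a\cup\partial Q$, and likewise so does $b$.

If $F$ is not an annulus, project the sequence $x,a,b,\gamma_R$ to $\AC(F)$. If $F$ is an annulus, lift this sequence to the annular cover of $Q$. Crossing lifts of $x$ and $\gamma_R$ then have intersection number at most $2$ there. Since $\gamma_R\subset Q$, the same is true in the annular cover of $\Sigma$, so the distance is at most $3$.
\end{proof}

If $\partial Q$ cuts $F$, it is disjoint from both $L$ and $R$. If $F$ is disjoint from $Q$, then the curves of $L\cup R$ that cut $F$ are disjoint. Hence, at any singular value,
\begin{equation}\label{jump}
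d_F(L,R)\le3\quad\text{whenever $L$ and $R$ cut $F$.}
\end{equation}

\section{Strings bound distance}\label{bound}

\begin{definition}
A \emph{transit} is an interval $J$, for a nonsingular $\Lambda_s$, such that
\begin{itemize}
\item $J$ has no gap, and no level curve over $J$ is a meridian;
\item some meridians $\beta$ of $H^-$ and $\beta'$ of $H^+$ are disjoint from the level curves at the left and right ends of $J$, respectively.
\end{itemize}
\end{definition}

A transit has $r\le2g-2$ active saddles. List $\beta$, the $r+1$ successive values of $\lambda(t)$, and $\beta'$. All of these cut $F$, and consecutive ones are disjoint. So
\begin{equation}\label{transit}
d_F(\Sigma)\le r+2\le2g.
\end{equation}

\begin{lemma}\label{transition}
Suppose one of $\Lambda_{s_0\pm\epsilon}$ has a positive gap and the other has a negative gap, for $J=[-1,1]$. Then:
\begin{enumerate}
\item[(a)] $t_0\ne\pm1$, and the two intervals complementary to $W$ have no gaps;
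\item[(b)] over $W$ there is a subsurface $Z$ of $\Lambda$ with $\chi(Z)=-2$, bounded by essential curves of $L$ and $R$;
\item[(c)] either every curve of $L\cup R$ that cuts $F$ is disjoint from $L\cup R$, or there is a double saddle with $F\subset Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A gap for a complementary interval would be a gap of the same sign for both surfaces, contradicting \eqref{signs}. If $t_0=\pm1$, the surface with no critical point over $W$ would therefore have no gap.

(b) A birth or cancellation does not change the strings. Neither does an exchange of critical points lying on different components of the level set. Such an exchange affects the sequence of multicurves $\lambda(t)$ only if both points are active saddles, and then we let $Z$ be their two pairs of pants.

Otherwise two saddles lie on one component $Z$ of the surface over $W$. Suppose a boundary curve of $Z$ is inessential. Then, for both surfaces, at most one of the two saddles is active. Moreover the essential boundary curves of $Z$ are joined to that saddle, or to each other, in the same way for both. The gaps and their signs then agree, a contradiction.

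(c) We may assume there is a double saddle. If $\partial Q$ misses $F$, one of the alternatives holds, so suppose that $\partial Q$ cuts $F$.

If $Q=Q_0$, both saddles are active for both surfaces. By (a), both gaps lie between the two saddles. The cores at these two gaps differ exactly by $Q$, and the signs are opposite. So $F\subset Q$, which is impossible since $\partial Q$ cuts $F$.

If $Q$ is a 1-holed torus, then for one of the surfaces both saddles are active, with common cuff $\partial Q$. Its gap lies between the saddles by (a). But there $\partial Q$ belongs to $\lambda(t)$ and cuts $F$, a contradiction.
\end{proof}

\begin{proposition}\label{twog}
We have $d_F(\Sigma)\le2g$. If equality holds and $F$ is not exceptional, there is a transit.
\end{proposition}

\begin{proof}
Either some nonsingular $\Lambda_s$ has no gap, or by \eqref{signs} we are in the situation of Lemma \ref{transition}. In both cases there are essential level curves, hence meridians, at $t=\pm1$.

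Choose regular values $t'<t''$, outside $W$ if it is present, whose levels contain meridians $\beta$ of $H^-$ and $\beta'$ of $H^+$ respectively. Choose them with the fewest critical values in between, and let $u$ and $v$ be the first and last of these critical values. By \eqref{jump}, $u\ne v$. No level curve between $u$ and $v$, outside $W$, is a meridian. So we have a transit, and \eqref{transit} applies, except in the two cases below.

\emph{Case 1: $W$ lies strictly between $u$ and $v$.}
By Lemma \ref{meridian}, $Z$ is essential in $\Lambda$. So at most $2g-4$ active saddles lie between $u$ and $v$ outside $W$. The two intervals complementary to $W$ give sequences
\[
\beta=\lambda_0,\dots,\lambda_l\subset L,\qquad
\beta'=\lambda'_0,\dots,\lambda'_m\subset R.
\]
Their terms cut $F$, consecutive terms are disjoint, $l,m\ge1$, and $l+m\le2g-2$. The first alternative of Lemma \ref{transition}(c) gives $d_F(\Sigma)\le l+1+m\le2g-1$.

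In the second alternative $F$ is exceptional, and $\lambda_l$ contains every isotopy class of $\gamma_L$. If there is one class, this is because $\lambda_l$ cuts $F$. If there are two, each occurs only once in $L$, so its string has exactly one end at that level. Hence $\lambda_{l-1}$ is disjoint from $\gamma_L$, and Lemma \ref{double} gives $d_F(\Sigma)\le(l-1)+3+m\le2g$.

\emph{Case 2: $u=W$ and no meridian of $H^-$ is disjoint from $R$, or symmetrically at $v$.}
By Lemma \ref{transition}(c) there is a double saddle, $F\subset Q$ is exceptional, and $\beta\subset\gamma_L$. For at least one of $\Lambda_{s_0\pm\epsilon}$, both saddles are active. The later saddle has all its cuffs essential in $\Lambda$. Otherwise Lemma \ref{meridian} gives a meridian between the two saddles. That meridian is disjoint from $\beta$ and from $R$, so it belongs to $H^-$, contrary to our assumption.

Hence the sequence $\lambda'_0,\dots,\lambda'_m$, defined as above, has $1\le m\le2g-2$. Lemma \ref{double} with $x=\lambda'_{m-1}$ gives $d_F(\Sigma)\le3+(m-1)\le2g$.
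\end{proof}

\section{The case of equality}\label{equality}

\begin{proposition}\label{strict}
If $F$ is not exceptional, then $d_F(\Sigma)\le2g-1$.
\end{proposition}

Throughout this section, suppose instead that $F$ is not exceptional and $d_F(\Sigma)=n=2g$.

\subsection*{A normal form}
By Proposition \ref{twog} and \eqref{transit}, there is a transit with exactly $n-2$ active saddles. Their pairs of pants have only annuli in their complement in $\Lambda$. By Lemma \ref{meridian}, every inessential level curve over the transit therefore bounds a disk in $\Lambda$. So the surgeries of Lemma \ref{straight} only split off spheres, which we discard since $M$ is irreducible.

Apply that lemma to one level in each of the $n-1$ intervals cut out by the active saddles. We obtain parallel copies $\Sigma_1,\dots,\Sigma_{n-1}$ of $\Sigma$, meeting $\Lambda$ in multicurves $\lambda_1,\dots,\lambda_{n-1}$. They cut $\Lambda$ into incompressible annuli and, between each two consecutive copies, one incompressible piece with $\chi=-1$. While some annulus whose core misses $F$ is boundary-parallel, push it across the level. This only deletes curves that miss $F$.

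Put $\lambda_0=\beta$ and $\lambda_n=\beta'$. The sequence $\lambda_0,\dots,\lambda_n$ cannot be shortened. In particular, for $1\le i\le n-2$, no curve that cuts $F$ belongs to both $\lambda_i$ and $\lambda_{i+1}$. All such curves therefore bound the piece with $\chi=-1$, which is a pair of pants meeting both levels. Boundary-compressing it shows that $\Lambda$, between $\Sigma_i$ and $\Sigma_{i+1}$, is the trace of one band move.

Let $A_i=\Sigma_i\cap V^-$ and $B_i=\Sigma_i\cap V^+$. Each $A_{i+1}$ is obtained from $A_i$ by adding or removing a band. Two consecutive additions, or two consecutive removals, would make $\lambda_{i-1}$ disjoint from $\lambda_{i+1}$. So, after exchanging $V^\pm$ if necessary,
\[
A_1\subset A_2\supset A_3\subset\dots\supset A_{n-1}.
\]
No meridian of $H^-$ is disjoint from $\lambda_i$ for $i\ge2$, and no meridian of $H^+$ is disjoint from $\lambda_i$ for $i\le n-2$. It follows that:
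\begin{equation}\label{nomer}
\text{$A_i$ for odd $i$, and $B_i$ for even $i$, contain no meridian.}
\end{equation}
Each of these subsurfaces is also disjoint from $\lambda_{i-1}$ and $\lambda_{i+1}$.

For $0\le i\le n$, let $N_i$ be the region between $\Sigma_{i-1}$ and $\Sigma_{i+1}$. If only one of these surfaces exists, $N_i$ is the handlebody on the corresponding side of it. Thus $N_0\subset N_1$ and $N_n\subset N_{n-1}$ are handlebodies.

\subsection*{Compressing the two sides}

\begin{lemma}\label{flip}
For some even $i$ there is a parallel copy $\Sigma'\subset N_i$ of $\Sigma$ such that $A'=\Sigma'\cap V^-$ can be isotoped off $F$. For each of $A_{i\pm1}$ that exists, $[A']\subset[A_{i\pm1}]$, and the areas differ by at most $1$. They are equal if $i=0$ or $i=n$.

Likewise, for some odd $j$ there is a copy $\Sigma''\subset N_j$ such that $B'=\Sigma''\cap V^+$ can be isotoped off $F$. For each of $B_{j\pm1}$ that exists, $[B']\subset[B_{j\pm1}]$, and the areas differ by at most $1$.
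\end{lemma}

\begin{proof}
Take a compressing disk for $\Lambda$ in $V^-$ that meets the odd $A_i$ minimally. By \eqref{nomer}, the intersection consists of essential arcs. The disk itself, or an outermost subdisk, is a disk $E\subset V^-\cap N_i$, with $i$ even, that meets $\partial N_i$ in at most one essential arc. If there is an arc, push that component of $\partial N_i$ across $E$ to obtain $\Sigma'$. Then $A'$ is the corresponding $A_{i\pm1}$ cut along the arc. We proceed in the same way in $V^+$, using the even $B_i$. Up to symmetry there are three cases.

\emph{Case 1: $2\le i\le n-2$.}
Say $E$ misses $A_{i-1}$. If $E$ has no arc, put $A'=A_{i+1}$. The manifold $V^-\cap N_i\cong A_i\times I$ is $A_{i-1}\times I$ with one 1-handle attached. So $E$ is isotopic, in the complement of $A_{i-1}$, either to the cocore of the handle or to a disk cutting off a solid torus that contains the handle.

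In the latter case the solid torus contains at most one component of $A'$, since different components of $A_{i+1}$ contain no curves that are isotopic in $A_i$. Such a component is an annulus. Its core is simple in $\Sigma$, so it generates the fundamental group of the solid torus. We may therefore replace $E$ by a meridian disk of the solid torus that meets $A_{i+1}$ in at most one arc.

So assume that $E$ is isotopic to the cocore. Then every curve in $A'$ is isotopic into $A_{i-1}$ as well as into $A_{i+1}$, so it is disjoint from $\lambda_{i-2}$ and $\lambda_{i+2}$. Such a curve must miss $F$, or it would shorten the sequence. Hence $E$ does have an arc, and $A'$ can be isotoped off $F$. The same argument treats $V^+$ when $3\le j\le n-3$.

\emph{Case 2: $i=0$.}
Here $\Lambda\cap N_0$ consists of incompressible annuli, so $E$ boundary-compresses one of them. The resulting disk has its boundary in $A_1$, so it is inessential by \eqref{nomer}. Thus the annulus is parallel to an annular component of $A_1$, and by our normalization its core cuts $F$. At most two curves of $\lambda_1$ cut $F$, so these are the two boundary curves of the annulus. Now $E$ cuts that component of $A_1$ into a disk. So $\partial A'$ misses $F$, while the complement of $A'$ contains a curve that cuts $F$. Therefore $A'$ can be isotoped off $F$, and $[A']=[A_1]$.

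\emph{Case 3: $j=1$.}
The surface $\Lambda\cap N_1$ consists of annuli and one component with $\chi=-1$. All are incompressible, since no curve of $\lambda_2$ is a meridian. The annuli miss $F$, so they are not boundary-parallel. As in Case 2, $E$ cannot boundary-compress one of them. So $E$ boundary-compresses the component with $\chi=-1$.

After pushing $\Sigma_2$ across $E$, the surface $\Lambda$ meets the smaller handlebody in incompressible annuli. Push further across boundary-parallel annuli as long as possible, and call the result $\Sigma''$. Then $[B']\subset[B_2]$, the areas differ by at most $1$, and $\partial B'$ is isotopic into $B_2$.

If any annuli remain, boundary-compressing one of them gives a meridian of $H^-$ disjoint from $\partial B'$. Since $\partial B'$ is also disjoint from $\lambda_3$, it must miss $F$. Finally $F\not\subset[B_2]$, because the pair of pants $A_2\smallsetminus A_1$ has a boundary curve that cuts $F$. Hence $B'$ can be isotoped off $F$.
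\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
If $|i-j|\ge3$, then $\Sigma'$ and $\Sigma''$ are disjoint, and $\Lambda$ carries $F$ by Lemma \ref{carry}. So $|i-j|=1$.

Now $F$ lies in the region outside both $[A']$ and $[B']$. By Lemma \ref{flip}, this region has area at most $1+1+1$. As $F$ is not exceptional, $|\chi(F)|\ge3$. So $F$ fills the region, and all three area differences equal $1$. In particular $2\le i\le n-2$, and $A'$ has no disk component.

Keep the notation of Case 1. Then $A_{i+1}$ is $A'$ together with a band, whose core $b$ meets $E$ once. The curves of $\partial A'$ at the ends of $b$ are peripheral in $F$, so $b$ is an essential arc of $F$. Since $E$ is isotopic to the cocore of the handle, $b$ is homotopic to a path that lies in $A_{i-1}$ except for one passage along the band $A_i\smallsetminus A_{i-1}$.

Let $\gamma$ be a curve of $\lambda_{i-1}$ that cuts $F$. It is a non-peripheral curve in $F$. In minimal position, $b$ meets $\gamma$ in at most two points, and each is joined to an end of $b$ by a subarc in $A_{i-1}$. If there are no such points, put $a=\gamma$. Otherwise take a neighborhood of $\gamma$ and these subarcs. Its frontier on the $A_{i-1}$ side consists of one or two arcs disjoint from $b$. One of them is essential, since $\gamma$ is non-peripheral; call it $a$.

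In both cases $a\subset A_{i-1}$ and $b\subset A_{i+1}$ are disjoint. The sequence $\lambda_{i-2},a,b,\lambda_{i+2}$ replaces four steps by three. This contradicts $d_F(\Sigma)=n$.
\end{proof}

\section{Separating annuli}\label{annuli}

\begin{proposition}\label{half}
If $F$ is an annulus whose core $c$ separates $\Sigma$, then $d_F(\Sigma)\le g+13$.
\end{proposition}

\subsection*{Measuring twist}
Work in the compactified annular cover. The \emph{strands} of a multicurve are its geodesic lifts that cross from one boundary circle to the other. Fix a crossing geodesic $\ell$ that meets the preimage of $c$ only in the closed lift of $c$. Orient all crossing arcs in the same direction. By \cite[Section 2.4]{MM}, distinct arcs $x,y$ have distance $1+|x\cdot y|$, and $x\cdot\ell-y\cdot\ell$ differs from $x\cdot y$ by at most $1$.

So the \emph{numbers} $x\cdot\ell$ of the strands of a multicurve $\lambda$ take at most two values, and these are consecutive. Let $\psi(\lambda)$ be the sum of the largest and the smallest. Then
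\begin{equation}\label{psi}
\tfrac12|\psi(\lambda)-\psi(\lambda')|\le d_F(\lambda,\lambda')\le\tfrac12|\psi(\lambda)-\psi(\lambda')|+3.
\end{equation}
Let $p(\lambda)$ be the geometric intersection number of $\lambda$ with $c$, counted with multiplicity. Every curve meets $c$ an even number of times.

\begin{lemma}\label{step}
Let $\lambda$ and $\lambda'$ be the values of $\lambda(t)$ before and after an active saddle, and suppose both cut $F$. Then $|\psi(\lambda)-\psi(\lambda')|\le2$. If equality holds, exactly one of $p(\lambda)$ and $p(\lambda')$ equals $2$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{psi}. If equality holds, then all strands of $\lambda$ have one number and all strands of $\lambda'$ have another. So the curves of $\lambda\cup\lambda'$ that cut $F$ are exactly the cuffs of the saddle that cut $F$. Let $P\subset\Sigma$ be the pair of pants they bound with any remaining cuff. Call a cuff old or new according as it belongs to $\lambda$ or $\lambda'$.

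Put $\partial P$ in minimal position with $c$. As we go around $c$, the number of a strand changes only when we pass an endpoint of $\ell$. So the old points of $c\cap\partial P$ form one block and the new points form another, each of even size. Two \emph{mixed} segments of $c$ separate the blocks. In the cover, the space between the strands at one mixed segment contains one endpoint of $\ell$, and the space at the other contains the other endpoint.

The segments of $c$ lie alternately inside and outside $P$. Now $P$ cannot contain both an old--old segment and a new--new segment. Indeed, one of the two kinds would be an arc from a cuff to itself, separating the other two cuffs and cutting $P$ into annuli. It follows that both mixed segments lie in $P$, and that one of the blocks has size $2$.

If both blocks have size $2$, the mixed segments join the same two cuffs. They then cobound a rectangle in $P$, on one side of $c$. On that side, the two strands at each mixed segment run parallel until they cross another lift of $c$. So the endpoint of $\ell$ on that side lies beyond another lift of $c$, contrary to the choice of $\ell$.
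\end{proof}

\subsection*{Neutral intervals}
Fix a nonsingular $\Lambda_s$. Call a closed interval $I$ with regular endpoints \emph{positive} if, after surgeries and isotopies over the interior of $I$, some level copy of $F$ over $I$ lies in $V^+$. Define \emph{negative} in the same way with $V^-$. Call $I$ \emph{neutral} if it is neither. By Lemma \ref{straight}, a neutral interval has no gap.

\begin{lemma}\label{neutral}
Over a neutral interval with $r$ active saddles, the first and last values of $\psi(\lambda(t))$ differ by at most $r+2$.
\end{lemma}

\begin{proof}
If $p(\lambda(t))$ is never $2$, apply Lemma \ref{step}. Otherwise choose $t'\le t''$ in the first and last intervals between active saddles on which it equals $2$. By Lemma \ref{step}, every step before $t'$ or after $t''$ changes $\psi$ by at most $1$, except possibly the two adjacent steps. It remains to show that $\psi(\lambda(t'))$ and $\psi(\lambda(t''))$ differ by at most the number $r'$ of active saddles between $t'$ and $t''$.

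Apply Lemma \ref{straight} at $t'$ and $t''$, and let $S$ be the resulting surface between these levels. Its components of negative Euler characteristic have total Euler characteristic $-r'$. Choose a vertical annulus $C=c\times[t',t'']$ that meets $S$ twice at each end, and surger away the trivial circles of $S\cap C$. By neutrality, no core of $C$ is disjoint from $S$. So $S\cap C$ consists of two spanning arcs.

Isotope $S$, relative to its boundary, so that these arcs are monotone and $f|_S$ is Morse. Now every level of $S$ meets $c$ twice. By neutrality again there is no gap, so $p=2$ throughout. The active saddles of $S$ give disjoint essential pairs of pants, so there are at most $r'$ of them. Each changes $\psi$ by at most $1$, by Lemma \ref{step}. The curves that cut $F$ at the two ends are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
By Lemma \ref{carry}, every positive interval meets every negative one. Label $s$ with $+$ if there are two disjoint positive intervals, and with $-$ if there are two disjoint negative intervals. No $s$ has both labels. The least $s$ has label $+$, and the greatest has label $-$.

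So either some nonsingular $s$ has no label, or the label changes at a singular value $s_0$. In the second case, work with one of $\Lambda_{s_0\pm\epsilon}$, choosing the one with no critical point over $W$ if $t_0=\pm1$. Consider only intervals that avoid $W$. Their signs are the same for both surfaces.

In both cases, no two of the positive intervals under consideration are disjoint. The sign of an interval depends only on the critical values it contains, so some critical value lies in all the positive intervals, if there are any. The same holds for the negative intervals. Hence there are at most three \emph{cut points}, one of which may be $W$, such that every interval avoiding them is neutral.

Choose $\beta$, $\beta'$, $u$ and $v$ as in the proof of Proposition \ref{twog}. The cut points divide the range between $u$ and $v$ into at most four neutral intervals. These contain at most $2g-2$ active saddles in all. There are at most five further steps, at $u$, at $v$ and at the cut points. By \eqref{jump} and \eqref{psi}, the step at $W$ changes $\psi$ by at most $6$, and each of the others changes it by at most $2$. Lemma \ref{neutral} gives
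\[
|\psi(\beta)-\psi(\beta')|\le(2g-2)+4\cdot2+(6+4\cdot2)=2g+20.
\]
Now apply \eqref{psi}.
\end{proof}

\section{Examples}\label{examples}

\begin{proposition}\label{construct}
For $g\ge2$ and $k\ge g+2$ there is a closed orientable $3$-manifold with Heegaard surfaces $\Lambda$ of genus $g$ and $\Sigma$ of genus $k$, such that $d_F(\Sigma)\ge2g-1$ for the complement $F$ of a nonseparating annulus.
\end{proposition}

We obtain distance by twisting in a plat-like diagram, in the spirit of Johnson and Moriah \cite{JM}. The lower bound uses large projections to force a path through prescribed vertices, as in \cite{IJK,J2}, and the ordering argument of \cite{CLM}.

\subsection*{A knot with two bridge positions}
Let $Z_m:[0,1]\to[0,1]$ be the zigzag function with $Z_m(0)=0$ and $m$ linear pieces, each mapping onto $[0,1]$. In the unit square, consider the \emph{vertical} zigzag $s=Z_{2g+1}(t)$ and the \emph{horizontal} zigzag $t=Z_{2k+1}(s)$. Both run from $(0,0)$ to $(1,1)$. The $i$th vertical piece meets the $j$th horizontal piece once, and their slopes have the same sign exactly when $i\equiv j\pmod2$. Different crossings have different $t$-coordinates and different $s$-coordinates.

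Write $S^3=\{(t,s,z)\in\mathbb R^2\times\mathbb C: t^2+s^2+|z|^2=4\}$. Lift the horizontal zigzag to $z>0$ and the vertical one to $z<0$. Join the lifts by half-circles over the two corners. The resulting knot is in $(k+1)$-bridge position with respect to $t$, and in $(g+1)$-bridge position with respect to $s$. Its double branched cover therefore has Heegaard surfaces $\Sigma_t$ of genus $k$ and $\Lambda_s$ of genus $g$.

Each level sphere of $t$ has marked points $q_1,\dots,q_{2k+1},q$ in cyclic order on the equator $z\in\mathbb R$. Here $q_j$ lies on the $j$th horizontal piece, and $q$ lies on the vertical zigzag. Identify these spheres, preserving the marked points and the two hemispheres. The handlebodies $H_0^\pm$ have meridians lying over the following equatorial arcs:
\[
H_0^-:\ [q,q_1],[q_2,q_3],\dots,[q_{2k},q_{2k+1}],\qquad
H_0^+:\ [q_1,q_2],\dots,[q_{2k+1},q].
\]
Let $\gamma_j^\pm\subset\Sigma$ be the preimages of the arcs from $q_j$ to $q$ through the two hemispheres. Let $Y_j$ be a regular neighborhood of $\gamma_j^+\cup\gamma_j^-$. This union is the preimage of the circle over any crossing $(i,j)$.

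Consider a crossing with $i\equiv j\pmod2$. Keeping both pieces monotone, perturb them to share a short diagonal segment. The preimage of a thin rectangle about this segment is a block $Y_j\times I$. The level surfaces $\Sigma_t$ and $\Lambda_s$ through the crossing both meet the block in a cross-section. So regluing the block by a mapping class of $Y_j$ is a regluing along $\Sigma_t$, and equally a regluing along $\Lambda_s$.

Different blocks lie at different levels of both sweepouts. Any choice of regluings therefore gives a manifold with Heegaard surfaces of genus $k$ and $g$. Let $\DD_0^\pm$ be the meridian sets of $H_0^\pm$. If the regluing maps are $\theta_1,\dots,\theta_r$, in order of increasing $t$, then the new meridian sets in $\Sigma$ are $\DD_0^-$ and $\theta_1\cdots\theta_r\DD_0^+$. For odd $i$ the available subsurfaces occur in the order $Y_3,Y_5,\dots$, and for even $i$ in the order $Y_{2k},\dots,Y_4,Y_2$.

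\subsection*{The two ends}
Write $\gamma_j=\gamma_j^+$, and let $T_j$ be the Dehn twist about it. Put
\[
\mu=\partial N(\gamma_1\cup\gamma_2),\qquad \nu=\gamma_{2k+1},
\]
where $N(\cdot)$ denotes a regular neighborhood. Then $\mu$ is isotopic into $Y_3$, and $\nu$ is isotopic into $Y_{2k}$. Put
\[
\phi_-=T_{2k}^2T_{2k-2}^2\cdots T_4^2,\qquad
\phi_+=T_2^2T_4^2\cdots T_{2k}^2.
\]

\begin{lemma}\label{busting}
Every meridian of $H_0^-$ crosses $\phi_-(\mu)$, and every meridian of $H_0^+$ crosses $\phi_+(\nu)$.
\end{lemma}

\begin{proof}
It suffices to show that these curves are not conjugate into proper free factors. Base all loops at the preimage of $q$, where the $\gamma_j$ cross pairwise. Orient them to leave the base point through the same lifted hemisphere. Represent $T_j^2$ by one twist on each side of $\gamma_j$. Then $T_j^2(\gamma_l)=\gamma_j^\delta\gamma_l\gamma_j^\delta$, where $\delta=\pm1$ depends only on whether $l<j$.

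Let $j_1,\dots,j_r,l$ be strictly monotone, and put $z_i=T_{j_1}^2\cdots T_{j_{i-1}}^2(\gamma_{j_i})^\delta$. Induction gives
\[
T_{j_1}^2\cdots T_{j_r}^2(\gamma_l)=z_r\cdots z_1\,\gamma_l\,z_1\cdots z_r.
\]
The same formula shows that $z_1,\dots,z_r$ generate the same group as $\gamma_{j_1},\dots,\gamma_{j_r}$. In the free group on the $z_i$, the Whitehead graph of $z_r\cdots z_1z_1\cdots z_r$ is a single cycle. So this word lies in no proper free factor, by Whitehead's lemma \cite{St}.

Counting intersections with the meridians listed above shows that $\gamma_2,\gamma_4,\dots,\gamma_{2k}$ is a free basis of both $\pi_1(H_0^\pm)$. In $H_0^+$ we have $\gamma_{2k+1}=1$, which proves the second claim.

In $H_0^-$ we have $\gamma_1=1$. So $\omega=\phi_-(\gamma_1)$ lies in $G=\langle\gamma_4,\dots,\gamma_{2k}\rangle$ and in no proper free factor of $G$. Also $\pi_1(H_0^-)=G*\langle y\rangle$, where $y=\phi_-(\gamma_2)$. The curve $\phi_-(\mu)$ represents the commutator of $\omega$ and $y$.

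Let $G'$ be a free factor containing this commutator. Then $G'\cap\langle\omega,y\rangle$ is a free factor of $\langle\omega,y\rangle$ containing the commutator, so $\omega,y\in G'$. Next, $G'\cap G$ is a free factor of $G$ containing $\omega$, so $G\subset G'$. Hence $G'$ is the whole group.
\end{proof}

\subsection*{The middle}
Let $F$ be the complement of an annulus about the preimage of $[q_1,q_2]$. Form a sequence $e_1,\dots,e_m$ by alternating the two blocks
\[
\mu,\gamma_3^+,\gamma_3^-,\gamma_5^+,\gamma_5^-,\dots,\gamma_{2k-1}^+,\gamma_{2k-1}^-
\qquad\text{and}\qquad
\nu,\gamma_{2k}^+,\gamma_{2k}^-,\dots,\gamma_4^+,\gamma_4^-.
\]
Start with the first block, and stop at the $(g-1)$st occurrence of $\nu$. Call the $2g-2$ occurrences of $\mu$ and $\nu$ \emph{markers}.

All these curves lie in $F$ and are pairwise in minimal position, and consecutive terms intersect. The curves from one marker to the next, inclusive, fill $F$. Indeed, their images cut the sphere into disks with at most one marked point each, together with one disk whose marked points are $q_1$ and $q_2$.

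Let $K$ be large, and put $\Psi_i=T_{e_1}^K\cdots T_{e_i}^K$. The product $\phi_-\Psi_m\phi_+^{-1}$ is realized by our regluings. The second vertical piece supplies $\phi_-$, the pieces $3,\dots,2g-1$ supply the blocks, and piece $2g$ supplies $T_\nu^K\phi_+^{-1}$. After applying $\phi_-^{-1}$, the meridian sets are
\[
\DD^-=\phi_-^{-1}\DD_0^-\qquad\text{and}\qquad \Psi_m\DD',\quad\text{where }\DD'=\phi_+^{-1}\DD_0^+.
\]

\begin{proof}[Proof of Proposition \ref{construct}]
For a non-peripheral curve $e\subset F$, let $d_e$ denote annular distance between arcs or curves that cross $e$. Computing it in $F$ or in $\Sigma$ changes it by a bounded amount. We use two cited results.
\begin{itemize}
\item If every meridian of a handlebody crosses $e$, then the meridians project to a set of diameter at most $5$ in the annular complex of $e$ \cite[Theorem 10.1]{MS}.
\item If $e$ and $e'$ cross, and $x$ crosses both, then $\min\{d_e(x,e'),d_{e'}(x,e)\}$ is bounded by a constant depending only on the surface \cite{Be}.
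\end{itemize}

Take any $\beta\in\DD^-$ and $\beta'\in\Psi_m\DD'$, and put $e_i'=\Psi_{i-1}(e_i)$. By Lemma \ref{busting} we can choose $e_0'\in\pi_F(\beta)$ crossing $e_1'$, and $e'_{m+1}\in\pi_F(\beta')$ crossing $e'_m$. Applying $\Psi_{j-1}^{-1}$ shows that
\[
d_{e_j'}(e'_{j-1},e'_{j+1})\ge K-C\qquad(1\le j\le m).
\]
Here $C$ is independent of $K$, $\beta$ and $\beta'$, by the first cited result. Enlarge $C$ to exceed the constant in the second.

For large $K$ we claim that, whenever $i<j<l$, both $e_i'$ and $e_l'$ cross $e_j'$, and
\begin{equation}\label{order}
d_{e_j'}(e_i',e_l')\ge K-3C.
\end{equation}
We use induction on $l-i$. If $i<j-1$, then $d_{e'_{j-1}}(e_i',e_j')$ is large. So $e_i'$ crosses $e_j'$, and $d_{e_j'}(e_i',e'_{j-1})\le C$. The same holds for $l$, and the claim follows.

Consider a path of length at most $2g$ in $\AC(F)$ from $e_0'$ to $e'_{m+1}$. By \eqref{order}, each $e_j'$ with $1\le j\le m$ is disjoint from some interior vertex of the path.

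Suppose one vertex $x$ is disjoint from $e_i'$ and $e_l'$, where $1\le i<l\le m$. By \eqref{order}, it is disjoint from every $e_j'$ in between. Then $\Psi_{i-1}^{-1}(x)$ is disjoint from $e_i$. It is therefore fixed by $T_{e_i}$, hence disjoint from $e_{i+1}$, and so on up to $e_l$. If $e_i$ and $e_l$ are both markers, this contradicts the filling property.

So the path has at least $2g-2$ interior vertices, and $d_F(\beta,\beta')\ge2g-1$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
In each of the three cases Lemma \ref{cut} applies. If $\Lambda$ did not carry $F$, then Propositions \ref{twog}, \ref{strict} and \ref{half} would contradict (1), (2) and (3) respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take the manifold of Proposition \ref{construct}. The subsurface $F$ has genus $k-1>g$, so it is not exceptional and does not embed in $\Lambda$. Theorem \ref{main} gives $d_F(\Sigma)\le2g-1$, and Proposition \ref{construct} gives the reverse inequality.
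\end{proof}

\begin{thebibliography}{JMM}

\bibitem[Be]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[CLM]{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

\bibitem[Ha]{Ha} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002).

\bibitem[IJK]{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, arXiv:1210.7627.

\bibitem[IK]{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, arXiv:1208.1559.

\bibitem[J1]{J1} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, arXiv:0807.2866.

\bibitem[J2]{J2} J. Johnson, \emph{Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

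\bibitem[JMM]{JMM} J. Johnson, Y. Minsky and Y. Moriah, \emph{Heegaard splittings with large subsurface distances}, Algebr. Geom. Topol. 10 (2010). Numbering refers to arXiv:1002.3095.

\bibitem[JM]{JM} J. Johnson and Y. Moriah, \emph{Bridge distance and plat projections}, Algebr. Geom. Topol. 16 (2016).

\bibitem[KS]{KS} T. Kobayashi and O. Saeki, \emph{The Rubinstein--Scharlemann graphic of a 3-manifold as the discriminant set of a stable map}, Pacific J. Math. 195 (2000).

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MS]{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996).

\bibitem[ST]{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006).

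\bibitem[St]{St} J. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric Group Theory Down Under, de Gruyter, 1999.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\end{thebibliography}

\end{document}
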